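\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathrm U}
\newcommand{\herm}{\mathrm{Herm}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\dv}{\mathrm d}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Derivative principles by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kieburg and Zhang expressed the spectral density of an invariant random matrix as a differential operator applied to a unique weight, for six classes of matrices. We prove these derivative principles without assuming any Harish-Chandra-type integral and without spherical transforms. The additive cases all follow from integration by parts and a Gaussian rescaling. The multiplicative cases follow from the Hermitian one by deleting a row and a column. The identities hold for every integrable invariant density.
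\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The law of a rotation invariant random vector in $\R^3$ can be recovered from one coordinate. If that coordinate has density $p$, a line of calculus shows that the length has density $-2rp'(r)$. Identifying $\R^3$ with the traceless Hermitian $2\times2$ matrices, we obtain the first instance of a \emph{derivative principle}: the eigenvalue density arises by differentiating the density of the diagonal entries.

For Hermitian matrices of any size the principle appears in~\cite{CDKW,MZB}, and a version for measures is in~\cite{KZ21}. Kieburg and Zhang~\cite{KZ}, who trace it back to Faraut, extended it to the positive definite matrices $\herm_+(n)$, to the unitary group $\U(n)$ and to the \emph{Hankel class} $M_\nu$. This class consists of $i\mathfrak o(2n)$ for $\nu=-1/2$, of $i\mathfrak o(2n+1)$ and $i\mathfrak{usp}(2n)$ for $\nu=1/2$, and of the complex matrices $\Mat(n,n+\nu)$ for $\nu\in\mathbb N_0$. To state their result, put
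\[
\Delta(x)=\prod_{j<k}(x_k-x_j),\qquad c_n=\prod_{j=0}^nj!,\qquad C_\nu=\prod_{j=0}^{n-1}j!\,\Gamma(j+\nu+1).
\]

\begin{theorem}[Derivative principles~\cite{KZ}]\label{main}
Let $X$ be an invariant random matrix with a density. Let $f$ be the joint density of its eigenvalues or, on $M_\nu$, of its squared singular values. Then
\begin{equation}\label{dp}
f=\frac1c\,\Delta(x)\,\Delta(D)\,w
\end{equation}
with the following data.
\[
\begin{array}{l|c|c|l}
\text{space}&D_j&c&\text{weight }w\\ \hline
\herm(n)&-\partial_{x_j}&c_n&\text{density of the diagonal entries}\\
M_\nu&x_j^\nu\partial_{x_j}x_j^{1-\nu}\partial_{x_j}&n!\,C_\nu&\text{inverse Abel transform, \eqref{weight} and \eqref{abel}}\\
\herm_+(n)&-x_j\partial_{x_j}&c_n&\text{the function $g$ in \eqref{gplus}}\\
\U(n),\ x=e^{i\theta}&i\partial_{\theta_j}&c_n&\text{the series $g$ in \eqref{gunit}}
\end{array}
\]
The weight is unique in the sense of Corollaries~\ref{u1}, \ref{u2}, \ref{u3} and~\ref{u4}.
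\end{theorem}

We take derivatives in the sense of distributions, so~\eqref{dp} needs no regularity assumption. Under the differentiability assumptions of~\cite{KZ} it is an equality of functions almost everywhere. For $M_\nu$, two signs and the class of weights printed in~\cite{KZ} have to be corrected, see Remark~\ref{signs}.

The proofs known to us start from explicit group integrals. In~\cite{KZ} these are the integrals of Harish-Chandra and Itzykson--Zuber~\cite{HC,IZ}, Berezin--Karpelevich~\cite{BK} and Gelfand--Na\u\i mark~\cite{GN}. Each is combined with an inversion formula for the corresponding spherical transform. Bessel integrals and a parametrisation of $\U(n)$ enter as well. The group integrals need proofs of their own, for which we refer to~\cite{McS2,Mi} in Harish-Chandra's case. The three-dimensional example suggests a question:
\begin{center}
\it Does calculus on the matrix entries already give all the derivative principles?
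\end{center}

It does. In the additive cases, let $T$ be the operation of integrating out the off-diagonal entries and then differentiating. Integration by parts shows that $T$ turns multiplication by the squared norm of the matrix into multiplication by the squared norm of its diagonal. We may therefore insert an arbitrarily narrow Gaussian in the off-diagonal entries without changing the result, and the limit is the derivative principle. The multiplicative cases then require only a short induction on $n$.

Several of the ideas have precedents. For Lie algebras, Lemma~\ref{comm} is the Fourier transform of Harish-Chandra's formula for the radial part of the Laplacian. That formula drives the heat equation proof of his integral~\cite{IZ,McS1} and Vergne's argument~\cite{Ve}, which are the closest relatives of our proof. We gain by staying on the other side of the Fourier transform. There the lemma comes from first order identities, the heat equation becomes an ordinary differential equation at each point, and steepest descent on a flag manifold is replaced by a rescaling in a vector space. Deforming an integral by a parameter on which it does not depend is the usual method of equivariant localisation, see e.g.~\cite{Wi}. Induction over corners goes back to~\cite{GN}, and corners are studied through the Harish-Chandra integral in~\cite{Ol,Fa}. Our uniqueness arguments follow those of~\cite{KZ}.

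Section~\ref{s2} fixes the notation. Sections~\ref{s3} and~\ref{s4} treat the additive and the multiplicative ensembles, and Section~\ref{s5} records some consequences. Appendix~\ref{aa} converts our weight for $M_\nu$ into the form used in~\cite{KZ}.

\section{Preliminaries}\label{s2}

\subsection{Invariant ensembles}\label{s2.1}

Each additive space $V$ carries the action of a compact group $K$, by conjugation or, for rectangular matrices, by left and right multiplication. An invariant ensemble is given by a $K$-invariant probability density $F$ on $V$. The table lists coordinates $y=(y_1,\ldots,y_n)$ on the subspace $V_0$ of (block) diagonal matrices, and a homogeneous polynomial $P$ on $V_0$. Squares, roots and moduli of vectors are taken entrywise.
\[
\begin{array}{l|l|l|l}
V&K&y_j&P(y)\\ \hline
\herm(n)&\U(n)&X_{jj}\in\R&\Delta(y)\\
i\mathfrak o(2n)&\mathrm O(2n)&-iX_{2j-1,2j}\in\R&\Delta(y^2)\\
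i\mathfrak o(2n+1)&\mathrm O(2n+1)&-iX_{2j-1,2j}\in\R&\Delta(y^2)\prod_jy_j\\
i\mathfrak{usp}(2n)&\mathrm{USp}(2n)&X_{2j,2j}\in\R&\Delta(y^2)\prod_jy_j\\
\Mat(n,n+\nu)&\U(n)\times\U(n+\nu)&X_{jj}\in\C&\Delta(|y|^2)\prod_jy_j^\nu
\end{array}
\]
Let $\|X\|^2$ be $\mathrm{Tr}\,XX^\dagger$ in the first and last rows, and half of this in the others. We write $X=y+Y$ with $Y\in V_0^\perp$, so that $\|X\|^2=\|y\|^2+\|Y\|^2$, and we use the Euclidean measures of this norm. The density of $\mathrm{Re}\,y$ is denoted by $f_\diag$.

We need three standard facts.

\smallskip
(1) \emph{There are a factorisation $P=\prod_\alpha p_\alpha$ and an orthogonal decomposition $V_0^\perp=\bigoplus_\alpha V_\alpha$ with $\dim_\R V_\alpha=2\deg p_\alpha$.} In particular $\dim_\R V_0^\perp=2N$, where $N=\deg P$.

In the first four rows this is the root decomposition~\cite[Ch.~IV]{Kn}. The factors $p_\alpha(y)=\alpha\cdot y$ have the form $y_k\pm y_j$ or $y_j$. The copy of $\mathrm{SU}(2)$ attached to $\alpha$ acts by all rotations on the three-dimensional space $\R\alpha\oplus V_\alpha$, and it fixes the vectors of $V_0$ orthogonal to $\alpha$. For $\herm(n)$, the plane $V_\alpha$ holds the entry $X_{jk}$, and $\mathrm{SU}(2)$ acts on the rows and columns $j,k$.

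In the last row we attach the entries $X_{jk},X_{kj}$ to the factor $|y_k|^2-|y_j|^2$. To each of the $\nu$ factors $y_j$ we attach one of the entries $X_{jk}$ with $k>n$.

\smallskip
(2) \emph{$P$ is harmonic.} Its Laplacian transforms like $P$ under permutations of the $y_j$ and, on $M_\nu$, under changes of their signs or phases. Hence the Laplacian is divisible by $P$. Having lower degree, it vanishes.

\smallskip
(3) \emph{The Jacobian of diagonalisation is proportional to $|P|^2$}~\cite[Ch.~I, \S5]{He}. More precisely, the orbit of $X$ meets $V_0$ in a point which is unique up to the symmetries named in~(2). When these are randomised uniformly, the point has the density
\begin{equation}\label{weyl}
\rho(y)=\kappa\,|P(y)|^2F(y),
\end{equation}
where $\kappa$ depends only on $V$. On $\herm(n)$ we have $f=\rho$. On $M_\nu$, $f$ is the density of $x=|y|^2$ under $\rho$.

\smallskip
Let $\eta_a$ be the real coordinates of $V_0$ and $\partial_a=\partial/\partial\eta_a$. For a polynomial $p$ on $V_0$, the operator $p(\partial)$ is obtained by substituting $\partial_a$ for $\eta_a$. Thus a complex $y_j$ becomes $2\partial_{\bar y_j}$, and $|y_j|^2$ becomes $4\partial_{y_j}\partial_{\bar y_j}$.

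On $\herm_+(n)$ and $\U(n)$, invariance refers to unitary conjugation, and densities refer to the Lebesgue and the Haar measure, respectively.

\subsection{Admissible weights}

We call a solution $w$ of~\eqref{dp} \emph{admissible} if it is integrable and $\Delta(D)w$ is antisymmetric under permutations. The second condition holds whenever $w$ is symmetric. It also holds whenever $\Delta(D)w$ is a locally integrable function, as in~\cite{KZ}, because that function then equals $cf/\Delta$ almost everywhere.

\begin{lemma}\label{uniq}
\textup{(a)} Two admissible solutions of~\eqref{dp} have the same image under $\Delta(D)$.

\textup{(b)} If $u\in L^1(\R^d)$ and $Q(\partial)u=0$ for a polynomial $Q\ne0$, then $u=0$.
\end{lemma}

\begin{proof}
(a) The difference of the images is an antisymmetric distribution $S$ with $\Delta(x)S=0$. An antisymmetric test function vanishes wherever $x_j=x_k$, so it is $\Delta(x)$ times a test function. Hence $S$ vanishes on antisymmetric test functions, and therefore on all.

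(b) The Fourier transform of $u$ is continuous and vanishes outside the zero set of a non-zero polynomial.
\end{proof}

\section{Additive invariant ensembles}\label{s3}

\subsection{One identity for all additive spaces}

Define
\[
TF(y)=P(-\partial)\int_{V_0^\perp}F(y+Y)\,\dv Y .
\]

\begin{lemma}\label{comm}
For every real invariant $F\in C_c^\infty(V)$ we have $T(\|X\|^2F)=\|y\|^2\,TF$.
\end{lemma}

\begin{proof}
Write $\av h(y)=\int (hF)(y+Y)\,\dv Y$. Let $\xi$ be the vector field of a one-parameter subgroup of $K$, or a complex combination of such fields. Then $\xi F=0$ and $\operatorname{div}\xi=0$, so that $F\,\xi h=\operatorname{div}(hF\xi)$. Integration over $Y$ removes the $Y$-derivatives and leaves
\begin{equation}\label{ibp}
\av{\xi h}=\sum_a\partial_a\av{h\,\xi\eta_a}.
\end{equation}
We claim that the component $Y_\alpha$ of $Y$ in $V_\alpha$ satisfies
\begin{equation}\label{factor}
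p_\alpha(\partial)\av{\|Y_\alpha\|^2}=-2\sum_a(\partial_ap_\alpha)(\partial)\av{\eta_a}.
\end{equation}

In the Lie algebra cases, let $e=\alpha/\|\alpha\|$ and let $h$ be either of two orthonormal coordinates on $V_\alpha$. By fact~(1) there is an infinitesimal rotation $\xi$ with $\xi h=e\cdot y$ and $\xi y=-he$. Then~\eqref{ibp} reads $\av{e\cdot y}=-(e\cdot\partial)\av{h^2}$. Adding the two choices of $h$ gives~\eqref{factor}.

For rectangular matrices, take $h=X_{jk}$ with $j\neq k$ and the column and row rotations
\[
\sum_l\big(X_{lj}\partial_{X_{lk}}-\bar X_{lk}\partial_{\bar X_{lj}}\big),\qquad
\sum_l\big(X_{kl}\partial_{X_{jl}}-\bar X_{jl}\partial_{\bar X_{kl}}\big).
\]
For $k\le n$, equation~\eqref{ibp} gives
\[
\av{y_j}=\partial_{y_k}\av{X_{jk}X_{kj}}-\partial_{\bar y_j}\av{|X_{jk}|^2},\qquad
\av{y_k}=\partial_{y_j}\av{X_{jk}X_{kj}}-\partial_{\bar y_k}\av{|X_{jk}|^2}.
\]
For $k>n$ the first equation holds without the term $\av{X_{jk}X_{kj}}$, and it is~\eqref{factor} for the factor $y_j$. For $k\le n$ we eliminate that term and get
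\[
(\partial_{y_k}\partial_{\bar y_k}-\partial_{y_j}\partial_{\bar y_j})\av{|X_{jk}|^2}=\partial_{y_j}\av{y_j}-\partial_{y_k}\av{y_k}.
\]
Subtracting the complex conjugate of this equation with $j$ and $k$ exchanged gives~\eqref{factor} for the factor $|y_k|^2-|y_j|^2$.

Now apply $(P/p_\alpha)(\partial)$ to~\eqref{factor} and sum over $\alpha$. By the product rule,
\[
P(\partial)\av{\|Y\|^2}=-2\sum_a(\partial_aP)(\partial)\av{\eta_a}.
\]
On the other hand, Leibniz' rule gives
\[
\|y\|^2P(\partial)\av1=P(\partial)\av{\|y\|^2}-2\sum_a(\partial_aP)(\partial)\av{\eta_a}+\sum_a(\partial_a^2P)(\partial)\av1 .
\]
The last sum vanishes because $P$ is harmonic. So the right side equals $P(\partial)\av{\|y\|^2+\|Y\|^2}$.
\end{proof}

\begin{proposition}[Additive derivative principle]\label{flat}
For every real invariant $F\in C_c^\infty(V)$,
\begin{equation}\label{local}
TF(y)=(2\pi)^NP(y)F(y).
\end{equation}
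For every invariant probability density $F$, as distributions on $V_0$,
\begin{equation}\label{rho}
\rho=\kappa(2\pi)^{-N}\,\bar P\;TF .
\end{equation}
\end{proposition}

\begin{proof}
Put $F_t=e^{-t\|X\|^2}F$. Lemma~\ref{comm} gives $\partial_tTF_t=-\|y\|^2TF_t$, so $e^{t\|y\|^2}TF_t$ does not depend on $t$. Since $\dim V_0^\perp=2\deg P$, the substitution $Y\mapsto Y/\sqrt t$ yields
\[
TF(y)=P(2ty-\partial)\int e^{-t\|Y\|^2}F(y+Y)\,\dv Y
=P\Big(2y-\frac\partial t\Big)\int e^{-\|Y\|^2}F\Big(y+\frac Y{\sqrt t}\Big)\dv Y .
\]
As $t\to\infty$, the last integral tends to $\pi^NF(y)$ and its $y$-derivatives stay bounded. This proves~\eqref{local}, and with~\eqref{weyl} it proves~\eqref{rho} for $F\in C_c^\infty(V)$.

By averaging over $K$, every invariant density is an $L^1$-limit of invariant densities in $C_c^\infty(V)$. Both $\rho$ and $\int F(y+Y)\,\dv Y$ then converge in $L^1(V_0)$, so~\eqref{rho} passes to the limit.
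\end{proof}

The rest of this section rewrites~\eqref{rho} in the variables of Theorem~\ref{main}.

\subsection{Derivative principle on $\herm(n)$}

\begin{proposition}[Derivative principle for $\herm(n)$]\label{pherm}
Every invariant ensemble on $\herm(n)$ satisfies $f=c_n^{-1}\Delta(x)\Delta(-\partial_x)f_\diag$.
\end{proposition}

\begin{proof}
This is~\eqref{rho} up to the constant. To find the constant, integrate~\eqref{rho} for a compactly supported $F$ and use $\Delta(\partial)\Delta=c_n$, which follows from $\Delta(x)=\det[x_j^{k-1}]$.
\end{proof}

As $f_\diag$ is symmetric and integrable, Lemma~\ref{uniq} gives the following.

\begin{corollary}[Uniqueness on $\herm(n)$]\label{u1}
The only admissible solution is $f_\diag$.
\end{corollary}

\subsection{Derivative principles on the Hankel class}

Let $v$ be the density of $x=|y|^2$, where $y$ is the component of $X$ in $V_0$. We extend $v$ and $f$ by zero from $\R_+^n$ to $\R^n$, and define on $\R^n$
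\begin{equation}\label{weight}
w=R_1\cdots R_n\,v,\qquad
R=\begin{cases}\sqrt\pi,&\nu=-1/2,\\ -\sqrt\pi\,(x\partial_x+\frac12),&\nu=1/2,\\ x^\nu(-\partial_x)^\nu,&\nu\in\mathbb N_0.\end{cases}
\end{equation}
Here $R_j$ is $R$ acting on $x_j$. Appendix~\ref{aa} identifies $w$ with the inverse Abel transform of $f_\diag$. The operator of Theorem~\ref{main} and its transpose are
\[
D=x\partial_x^2+(1-\nu)\partial_x,\qquad D^*=x\partial_x^2+(1+\nu)\partial_x .
\]

\begin{proposition}[Derivative principle for $M_\nu$]\label{phankel}
Every invariant ensemble on $M_\nu$ satisfies $f=(n!\,C_\nu)^{-1}\Delta(x)\Delta(D)w$ on $\R^n$.
\end{proposition}

\begin{proof}
Write $P=\Delta(|y|^2)\prod_jy_j^q$, so that $q=0,1,\nu$ in the three cases of~\eqref{weight}. Then $P(\partial)=\prod_j\nabla_j^q\,\Delta(L)$. Here $L_j$ is the Laplacian in $y_j$, while $\nabla=\partial_y$ for real $y$ and $\nabla=2\partial_{\bar y}$ for complex $y$. For a function $\varphi$ of one variable $x=|y|^2$, the chain rule gives
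\[
L(\bar y^q\varphi)=4\bar y^qD^*\varphi,\qquad \nabla^q(\bar y^q\varphi)=\mathrm{const}\cdot R^*\varphi,
\]
where the transpose $R^*$ is $\sqrt\pi$, $\sqrt\pi(x\partial_x+\frac12)$ and $\partial_x^\nu x^\nu$, respectively. Testing~\eqref{rho} against $\psi(|y|^2)$ with $\psi\in C_c^\infty(\R^n)$ therefore gives
\[
\int f\psi\,\dv x=\gamma\int v\;R_1^*\cdots R_n^*\,\Delta(D^*)(\Delta\psi)\,\dv x
\]
with $\gamma$ independent of $F$. This is the assertion up to the constant.

For compactly supported $F$ we may take $\psi=1$. From $D^*x^k=k(k+\nu)x^{k-1}$ we get $\Delta(D^*)\Delta=n!\,C_\nu/\Gamma(\nu+1)^n$. Moreover $R^*1=\Gamma(\nu+1)$ in all three cases. Hence $\gamma=1/(n!\,C_\nu)$.
\end{proof}

\begin{corollary}[Uniqueness on $M_\nu$]\label{u2}
The equation of Proposition~\ref{phankel} has at most one admissible solution vanishing outside $\R_+^n$. If the weight~\eqref{weight} is integrable, it is this solution. By Proposition~\ref{pabel}, that is the case under the assumptions of~\cite{KZ}.
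\end{corollary}

\begin{proof}
The difference $u$ of two such solutions satisfies $\Delta(D)u=0$ by Lemma~\ref{uniq}(a). Put $x_j=\|z_j\|^2$ with $z_j\in\R^{2\nu+2}$, and let $U(z)=u(x)\prod_jx_j^{-\nu}$. In polar coordinates $U(z)\,\dv z$ becomes a multiple of $u(x)\,\dv x$, so $U$ is integrable. The Laplacian $L_j$ in $z_j$ acts as $4D_j^*$ on functions of $x$. Hence $\Delta(L)U$ vanishes on all test functions $\psi(x)$. These are all the test functions that are radial in each $z_j$, because smooth even functions are smooth functions of the squares~\cite{Wh}. As $\Delta(L)U$ is itself radial in each $z_j$, it vanishes, and Lemma~\ref{uniq}(b) gives $U=0$.

The weight~\eqref{weight} is symmetric, so it is admissible when it is integrable.
\end{proof}

\begin{remark}\label{signs}
The arXiv version of~\cite{KZ} has $\Delta(-D)$ in place of $\Delta(D)$, and $\partial^{\nu+1}$ in place of $(-\partial)^{\nu+1}$ in the inverse Abel transform. The Gaussian density confirms the signs used here. It has $w=\prod_jx_j^\nu e^{-x_j}$ and $\Delta(D)w=\Delta(x)w$.

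The uniqueness statement in~\cite{KZ} places $w$ in a class of even functions of $x$ with integrable derivatives. For $\nu=-1/2$ and $n\geq2$ this excludes the Gaussian weight itself. What the proof there uses is that $D$ can be integrated by parts without boundary terms. Reading the equation on all of $\R^n$ expresses this condition. Some such condition is necessary: for $\nu=1/2$ and $n=2$, the operator $\Delta(D)$ annihilates $e^{-\sqrt{x_1}-\sqrt{x_2}}$ in the open quadrant.
\end{remark}

\section{Multiplicative invariant ensembles}\label{s4}

Let $X_{j\times j}$ be the upper left $j\times j$ corner of $X$. For $s\in\Z^n$ we write
\[
x^s=\prod_{j=1}^nx_j^{s_j},\qquad |X|^s=(\det X)^{s_n}\prod_{j=1}^{n-1}(\det X_{j\times j})^{s_j-s_{j+1}-1}.
\]

\subsection{Derivative principle on $\herm_+(n)$}

The diagonal entries of the upper factor in the LU decomposition of $X\in\herm_+(n)$ are $u_j=\det X_{j\times j}/\det X_{(j-1)\times(j-1)}$. Let $f_u$ be their joint density. The weight of~\cite{KZ} is
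\begin{equation}\label{gplus}
g(x)=f_u(x)\prod_{j=1}^nx_j^{j-n}.
\end{equation}
Since $|X|^s=\prod_ju_j^{s_j+j-n}$, we have $\int x^sg(x)\,\dv x=\E|X|^s$.

\begin{lemma}\label{corner}
Let $T$ be the operator belonging to $\herm(n)$. For real invariant $F\in C_c^\infty(\herm_+(n))$ and $s\in\Z^n$,
\begin{equation}\label{moments}
\Delta(s)\int F(X)\,|X|^s\,\dv X=\int x^s\,TF(x)\,\dv x .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Replace $F$ by $(\det X)^{s_n}F$ and each $s_j$ by $s_j-s_n$. The left side does not change, and by~\eqref{local} neither does the right side. So we may assume $s_n=0$.

After integration by parts, the right side is the integral of $F$ against $\Delta(\partial)x^s$, evaluated at the diagonal of $X$. Put $s'=(s_1-1,\ldots,s_{n-1}-1)$, $x'=(x_1,\ldots,x_{n-1})$ and $X'=X_{(n-1)\times(n-1)}$. Then
\[
|X|^s=|X'|^{s'},\qquad \Delta(s)=\Delta(s')\prod_{j<n}(-s_j),\qquad \Delta(\partial_x)x^s=\Delta(\partial_{x'})x'^{\,s'}\prod_{j<n}(-s_j).
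\]
Thus~\eqref{moments} follows from the same identity for $s'$ and the marginal of $F$ on $X'$. This marginal is $\U(n-1)$-invariant and lies in $C_c^\infty(\herm_+(n-1))$.
\end{proof}

\begin{proposition}[Derivative principle for $\herm_+(n)$]\label{pplus}
Every invariant ensemble on $\herm_+(n)$ satisfies
\begin{equation}\label{same}
\Delta(-x\partial_x)g=\Delta(-\partial_x)f_\diag\quad\text{on }\R_+^n,
\end{equation}
and consequently $f=c_n^{-1}\Delta(x)\Delta(-x\partial_x)g$.
\end{proposition}

\begin{proof}
For $F\in C_c^\infty(\herm_+(n))$, both sides of~\eqref{same} have compact support in $\R_+^n$. Integration by parts gives $\int x^s\Delta(-x\partial_x)g\,\dv x=\Delta(s)\,\E|X|^s$. By Lemma~\ref{corner} the two sides have the same moments, so they agree. A general $F$ is an $L^1$-limit of such invariant densities, and then $f_u$ and $f_\diag$ converge in $L^1$ as well. The formula for $f$ follows from Proposition~\ref{pherm}.
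\end{proof}

\begin{corollary}[Uniqueness on $\herm_+(n)$]\label{u3}
If $g$ is integrable, as assumed in~\cite{KZ}, then it is the only admissible solution. In particular it is symmetric.
\end{corollary}

\begin{proof}
By~\eqref{same}, $g$ is admissible, and so is every function obtained by permuting its arguments. Let $u$ be the difference of two admissible solutions. The function $e^{t_1+\cdots+t_n}u(e^t)$ is integrable on $\R^n$. It is annihilated by $\Delta(\partial_t)$, by Lemma~\ref{uniq}(a) and because this operator commutes with the exponential factor. Now apply Lemma~\ref{uniq}(b).
\end{proof}

\subsection{Derivative principle on $\U(n)$}

Let $f$ be the joint density of the eigenangles $\theta$ of $X\in\U(n)$, and define
\begin{equation}\label{gunit}
g(\theta)=\frac1{(2\pi)^n}\sum_{\sigma\in\mathrm S_n}\ \sum_{s_1>\cdots>s_n}\E|X|^s\,\prod_{j=1}^ne^{-is_j\theta_{\sigma(j)}} .
\end{equation}
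Minors of a unitary matrix have modulus at most one, so the series converges as a distribution on the torus. Put $\zeta_l=\theta_{\sigma(1)}+\cdots+\theta_{\sigma(l)}$. Summing over $s_n\in\Z$ and over $s_l-s_{l+1}\ge1$ gives the expression by which $g$ is defined in~\cite{KZ},
\[
g(\theta)=\sum_{\sigma\in\mathrm S_n}\E\bigg[\delta(\arg\det X-\zeta_n)\prod_{l=1}^{n-1}\frac1{2\pi}\,\frac{e^{-i\zeta_l}}{1-e^{-i\zeta_l}\det X_{l\times l}}\bigg].
\]

\begin{proposition}[Derivative principle for $\U(n)$]
Every invariant ensemble on $\U(n)$ satisfies $f=c_n^{-1}\Delta(e^{i\theta})\Delta(i\partial_\theta)g$.
\end{proposition}

\begin{proof}
Fix integers $s_1>\cdots>s_n$, and first consider an invariant density $F\in C_c^\infty(\herm_+(n))$. By Proposition~\ref{pherm}, $TF$ is $c_n/\Delta$ times the eigenvalue density. So~\eqref{moments} becomes, after antisymmetrising $x^s$,
\[
\Delta(s)\,\E|X|^s=c_{n-1}\,\E\big[\det[x_j^{s_k}]/\Delta(x)\big],
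\]
where $x$ denotes the eigenvalues. As $F$ is arbitrary, it follows for all $x\in\R_+^n$ that
\begin{equation}\label{gn}
\Delta(s)\int_{\U(n)}|U\diag(x)U^{-1}|^s\,\dv U=c_{n-1}\frac{\det[x_j^{s_k}]}{\Delta(x)},
\end{equation}
with $\dv U$ the normalised Haar measure. Both sides are Laurent polynomials in $x$, so~\eqref{gn} also holds for $x=e^{i\theta}$.

Now average~\eqref{gn} over the given ensemble on $\U(n)$. For $\varphi(\theta)=e^{is\cdot\theta}$ the result is
\[
\int g\;\Delta(-i\partial_\theta)\varphi\,\dv\theta=c_{n-1}\int f(\theta)\,\frac{\sum_\sigma\mathrm{sgn}(\sigma)\,\varphi(\theta_{\sigma(1)},\ldots,\theta_{\sigma(n)})}{\Delta(e^{i\theta})}\,\dv\theta .
\]
Both sides are antisymmetric in $s$. The identity thus holds for all $s\in\Z^n$, and hence for all trigonometric polynomials $\varphi$. Choose $\varphi=\Delta(e^{i\theta})\psi$ with a trigonometric polynomial $\psi$. The left side is then $\int\psi\,\Delta(e^{i\theta})\Delta(i\partial_\theta)g\,\dv\theta$, and the right side is $c_n\int f\psi\,\dv\theta$.
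\end{proof}

\begin{corollary}[Uniqueness on $\U(n)$]\label{u4}
If $g$ is integrable, as assumed in~\cite{KZ}, then it is the only admissible solution whose Fourier coefficients vanish at every $s\in\Z^n$ with two equal components.
\end{corollary}

\begin{proof}
By~\eqref{gunit}, $g$ is symmetric and has this property. By Lemma~\ref{uniq}(a), admissible solutions have the same Fourier coefficients wherever $\Delta(s)\ne0$.
\end{proof}

\section{Concluding remarks}\label{s5}

The relations in~\cite{KZ} between the spherical transform of $f$ and the Fourier or Mellin transform of the weight need no further argument. Those spherical transforms are the expectations of $e^{i\mathrm{Tr}\,X\diag(s)}$ on $\herm(n)$, of $|X|^s/(\det X)^n$ on $\herm_+(n)$ and, by~\eqref{gn}, of $|X|^s$ on $\U(n)$. They are transforms of $f_\diag$ or $g$ by the definition of these weights. Likewise, the formulae for sums of independent matrices follow because their densities $f_\diag$ convolve.

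The group integrals have become consequences of the derivative principles. Equation~\eqref{gn} is the Gelfand--Na\u\i mark integral for integer exponents, and testing~\eqref{local} against an exponential gives Harish-Chandra's integral in the same way.

The proof also shows where the choice of matrix space matters. In Proposition~\ref{flat}, the factor $t^N$ from the differential operator cancels the factor $t^{-N}$ from the Gaussian integral, because each derivative is matched by two real off-diagonal coordinates. Real symmetric matrices have only one coordinate for each factor of $\Delta$, and it is shown in~\cite{KZ} that they admit no derivative principle of finite order.

\appendix

\section{The weight as an inverse Abel transform}\label{aa}

For an invariant ensemble on $M_\nu$ and $x\in\R_+^n$, put
\[
h(x)=f_\diag(\sqrt x),\qquad Ih(x)=\int_{\R_+^n}h(x+\tau)\prod_j\tau_j^{-1/2}\,\dv\tau .
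\]
Following~\cite{KZ}, we write $f_\diag\in L^{1,m}$ if $y^a\partial^bf_\diag$ is integrable for all $|a|,|b|\le m$. We use $m=0$, $n$ and $n(\nu+1)$ for $\nu=-1/2$, $\nu=1/2$ and $\nu\in\mathbb N_0$, respectively. The uniqueness statement of~\cite{KZ} assumes the orders $n(n-1)$, $n^2$ and $n(n+\nu+1)$, which are at least as large.

\begin{proposition}[Inverse Abel transform]\label{pabel}
On $\R_+^n$ the weight~\eqref{weight} equals
\begin{equation}\label{abel}
w=\begin{cases}
\pi^{n/2}\,\big(\prod_jx_j^{-1/2}\big)h,&\nu=-1/2,\\[2pt]
\pi^{n/2}\,\big(\prod_j-\sqrt{x_j}\,\partial_{x_j}\big)h,&\nu=1/2,\\[2pt]
\big(\prod_jx_j^\nu(-\partial_{x_j})^{\nu+1}\big)Ih,&\nu\in\mathbb N_0.
\end{cases}
\end{equation}
If $f_\diag\in L^{1,m}$, then the derivatives in the last line may be taken under the integral $I$, and $w\in L^1(\R^n)$.
\end{proposition}

\begin{proof}
Since $f_\diag$ is even in each variable, $(\mathrm{Re}\,y)^2$ has the density $\tilde v=h\prod_jx_j^{-1/2}$. For $\nu=\pm1/2$ we have $v=\tilde v$, which gives the first two lines. For complex $y$, invariance under phases shows that $y$ has the density $\pi^{-n}v(|y|^2)$. Integrating out $\mathrm{Im}\,y$ gives $h=\pi^{-n}Iv$. By Tonelli's theorem and $\int_0^1(\tau(1-\tau))^{-1/2}\dv\tau=\pi$,
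\[
Ih(x)=\int_{\R_+^n}v(x+\tau)\,\dv\tau .
\]
Hence $v=\prod_j(-\partial_{x_j})Ih$, which gives the third line.

Now let $f_\diag\in L^{1,m}$. For $|b|\le m$ and $\varepsilon>0$, the function $|\partial^bh|\prod_jx_j^{-1/2}$ is integrable on $(\varepsilon,\infty)^n$. So Fubini's theorem gives $\partial^bIh=I\partial^bh$ on $\R_+^n$.

The push-forward under $y\mapsto y^2$ turns the operator $\frac12\partial_{y_j}y_j$ into $\partial_{x_j}x_j$. Hence $(x\partial_x)^b\tilde v\in L^1(\R^n)$ for $|b|\le m$, with $\tilde v$ extended by zero. This proves $w\in L^1(\R^n)$ for $\nu=\pm1/2$. For $\nu\in\mathbb N_0$, a change of variables turns $v=I\prod_j(-\partial_{x_j})h$ into
\[
v(x)=\int_{(0,1)^n}k(x/\tau)\prod_j\frac{\dv\tau_j}{\tau_j\sqrt{1-\tau_j}},\qquad k=\prod_j\Big(-x_j\partial_{x_j}-\frac12\Big)\tilde v .
\]
The map $k\mapsto v$ is bounded on $L^1(\R^n)$ and commutes with each $x_j\partial_{x_j}$. As $R$ is a polynomial of degree $\nu$ in $x\partial_x$, we conclude that $w\in L^1(\R^n)$.
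\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} F.~A. Berezin and F.~I. Karpelevich, \emph{Zonal spherical functions and Laplace operators on some symmetric spaces}, Dokl. Akad. Nauk SSSR 118 (1958), 9--12.

\bibitem{CDKW} M. Christandl, B. Doran, S. Kousidis and M. Walter, \emph{Eigenvalue distributions of reduced density matrices}, Comm. Math. Phys. 332 (2014), 1--52.

\bibitem{Fa} J. Faraut, \emph{Rayleigh theorem, projection of orbital measures and spline functions}, Adv. Pure Appl. Math. 6 (2015), 261--283.

\bibitem{GN} I.~M. Gelfand and M.~A. Na\u\i mark, \emph{Unit\"are Darstellungen der klassischen Gruppen}, Akademie-Verlag, 1957.

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957), 87--120.

\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, \emph{The planar approximation. II}, J. Math. Phys. 21 (1980), 411--421.

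\bibitem{KZ} M. Kieburg and J. Zhang, \emph{Derivative principles for invariant ensembles}, arXiv:2007.15259.

\bibitem{KZ21} M. Kieburg and J. Zhang, \emph{Stable distributions and domains of attraction for unitarily invariant Hermitian random matrix ensembles}, arXiv:2110.14877.

\bibitem{Kn} A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{McS1} C. McSwiggen, \emph{A new proof of Harish-Chandra's integral formula}, arXiv:1712.03995.

\bibitem{McS2} C. McSwiggen, \emph{The Harish-Chandra integral: An introduction with examples}, arXiv:1806.11155.

\bibitem{MZB} J. Mej\'ia, C. Zapata and A. Botero, \emph{The difference between two random mixed quantum states: exact and asymptotic spectral analysis}, J. Phys. A 50 (2017), 025301.

\bibitem{Mi} M. Miglioli, \emph{HCIZ integral formula as unitarity of a canonical map between reproducing kernel spaces}, arXiv:2312.16816.

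\bibitem{Ol} G. Olshanski, \emph{Projections of orbital measures, Gelfand--Tsetlin polytopes, and splines}, J. Lie Theory 23 (2013), 1011--1022.

\bibitem{Ve} M. Vergne, \emph{On Rossmann's character formula for discrete series}, Invent. Math. 54 (1979), 11--14.

\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem{Wi} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. 9 (1992), 303--368.

\end{thebibliography}

\end{document}
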